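\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cd{{\mathcal D}}
\def\cf{{\mathcal F}}
\def\cm{{\mathcal M}}
\def\cn{{\mathcal N}}
\def\cp{{\mathcal P}}
\def\cs{{\mathcal S}}
\def\MP{{M\mathcal P_0}}
\def\pp{{p(\cdot)}}
\def\up{{\underline p}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Convolutional Calder\'on--Zygmund Operators and Variable
Weak Hardy Spaces: Necessary and Sufficient Conditions
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30;
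Secondary 42B20, 42B25, 46E30.
\endgraf {\it Key words and phrases.} Weak Hardy space, variable exponent,
Calder\'on--Zygmund operator, critical case, Carleson measure.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
Let $\pp$ be a measurable exponent on $\rn$ with $0<p_-\le p_+<\infty$,
and let $\gamma\in(0,\infty)$. With no further assumption on $\pp$, we determine when all
convolutional Calder\'on--Zygmund operators with kernels of H\"older--Zygmund order $\gamma$ map
$H^{\pp}(\rn)$ into $W\!H^{\pp}(\rn)$. The criterion involves an $\ell^2$ norm over scales.
For Lipschitz kernels, we prove that the correct norm is $\ell^\infty$, provided that $\pp$
satisfies the usual decay condition at infinity; no local regularity is assumed.
Both criteria also hold for Lebesgue spaces with $A_\infty$ weights. Examples show that the
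two criteria differ, that the weak-type maximal inequality assumed in earlier work
is not necessary, and that translation invariance cannot be dropped.}
\end{minipage}
\end{center}

\section{Introduction}

This article asks for which exponents the critical estimate for convolutional
singular integrals on variable Hardy spaces is true.
The space $W\!H^1(\rn)$ was studied by Fefferman and Soria \cite{fso}.
Liu \cite{liu} proved that, for $\delta\in(0,1]$, convolutional $\delta$-type
Calder\'on--Zygmund operators map $H^{n/(n+\delta)}(\rn)$ into $W\!H^{n/(n+\delta)}(\rn)$.
Weighted and Musielak--Orlicz versions were given in \cite{qy,lyj}.
Yan, Yang, Yuan and Zhuo introduced $W\!H^{\pp}(\rn)$ and proved in
\cite[Theorem 7.4]{yyyz} that these operators map $H^{\pp}(\rn)$ into $W\!H^{\pp}(\rn)$ if
$\pp$ is globally log-H\"older continuous and
$$n/(n+\delta)\le p_-\le p_+\le1.$$

The closest later work is that of Zhang, Wang, Yang and Yuan \cite{zwyy}. They replaced
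$L^{\pp}(\rn)$ by a ball quasi-Banach function space $X$ and assumed, among other things, a
weak-type Fefferman--Stein inequality on the $(n+\delta)/n$-convexification of $X$.
See \cite{syy} for spaces of homogeneous type and \cite{cw,cmn} for non-critical
estimates without log-H\"older continuity. All these conditions are sufficient ones.

We obtain necessary and sufficient conditions. To a function $h$ and a dyadic cube $Q$,
attach the sequence
\begin{equation}\label{seq}
\Bigg\{\sum_{R\subset Q\ {\rm dyadic},\ \ell(R)=2^{-j}}
\left[\frac{\ell(R)}{\ell(Q)}\right]^{n+\gamma}
\mathop{\rm ess\,inf}_R|h|\Bigg\}_{j}.
\end{equation}
Theorem \ref{t1} concerns an arbitrary measurable exponent with $0<p_-\le p_+<\infty$.
It says that all convolutional operators of order $\gamma$ map $H^{\pp}(\rn)$ into
$W\!H^{\pp}(\rn)$ if and only if
\begin{itemize}
\item the Hardy--Littlewood maximal operator is bounded on $L^{\pp/s}(\rn)$ for some $s>0$, and
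\item the maximal operator built from the $\ell^2$ norm of \eqref{seq} maps $L^{\pp}(\rn)$
into $W\!L^{\pp}(\rn)$.
\end{itemize}
For each $\delta\in(0,1)$, this describes all exponents for which the conclusion of
\cite[Theorem 7.4]{yyyz} holds.

When $\gamma$ is an integer, the kernels in Theorem \ref{t1} are of Zygmund type. The smaller
class of Lipschitz kernels, which is the case $\delta=1$ of \cite{yyyz}, behaves
differently: by Theorem \ref{t2}, the $\ell^2$ norm must be replaced by the $\ell^\infty$ norm.
That theorem uses tests on single cubes and assumes log-H\"older decay at infinity.
We do not have a characterization for Lipschitz kernels without this decay assumption.

The article is arranged in the following way. Section \ref{s2} fixes the definitions and
Section \ref{s3} states the results. In Section \ref{s4}, we prove a weighted inequality of
Coifman--Fefferman type, which gives the sufficiency. In Section \ref{s5}, we show that the weak
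estimate itself forces the first of the two conditions above. Section \ref{s6} completes the
proofs of the two characterizations, and Section \ref{s7} contains the examples.

We close with some notation. We write $A\ls B$ if $A\le CB$ with $C$ independent of the main
parameters, and $A\sim B$ if $A\ls B\ls A$. A cube $Q$ has sides parallel to the axes, center
$x_Q$ and side length $\ell(Q)$, and $\tau Q$ is its concentric dilate. Let
$$\la h\ra_Q:=\frac1{|Q|}\int_Qh,\qquad
\omega_Q(x):=\left[1+\frac{|x-x_Q|}{\ell(Q)}\right]^{-1},\qquad
\phi_t:=t^{-n}\phi(\cdot/t).$$
The set of dyadic cubes is $\cd$, those of side length $2^{-j}$ form $\cd_j$, and
$\cd(Q)$ and $\cd_j(Q)$ consist of their members contained in $Q$.
The Hardy--Littlewood maximal operator is $\cm$, and $\cm_rh:=[\cm(|h|^r)]^{1/r}$.
Throughout,
$$\gamma\in(0,\infty),\qquad d:=\lfloor\gamma\rfloor,\qquad\theta:=1+\gamma/n.$$

\section{Preliminaries}\label{s2}

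\subsection{Function spaces}

Let $\cp(\rn)$ be the set of measurable $\pp$ whose essential infimum $p_-$ and essential
supremum $p_+$ lie in $(0,\infty)$. Let $\|\cdot\|_{\pp}$ be the Luxemburg quasi-norm of
$L^{\pp}$ and $\up:=\min\{p_-,1\}$, so that $\|\cdot\|_{\pp}^{\up}$ is subadditive.
For a cube $Q$, put $t_Q:=1/\|\chi_Q\|_{\pp}$; then $\int_Qt_Q^{p(x)}\,dx=1$.

As in \cite{cw}, we write $\pp\in\MP$ if $\cm$ is bounded on $L^{\pp/s}$ for some
$s\in(0,p_-)$, and hence for all smaller $s$. We use the following theorem of
Diening \cite[Theorem 8.1]{d}.

\begin{lem}\label{diening}
Let $1<p_-\le p_+<\infty$. Then $\cm$ is bounded on $L^{\pp}$ if and only if the operators
$h\mapsto\sum_{Q\in\cf}\la|h|\ra_Q\chi_Q$ are bounded on $L^{\pp}$ uniformly over families
$\cf$ of disjoint cubes. In this case, $\cm$ is also bounded on the associate space of $L^{\pp}$.
\end{lem}

A \emph{ball quasi-Banach function space} $X$ is a quasi-Banach lattice of measurable functions
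which has the Fatou property and contains the characteristic functions of balls; see \cite{shyy}.
Let
$$\|h\|_{W\!X}:=\sup_{\alpha>0}\alpha\|\chi_{\{|h|>\alpha\}}\|_X,\qquad
\|h\|_{X^{1/s}}:=\||h|^{1/s}\|_X^s.$$
For an integer $N>n$, the grand maximal function of $f\in\cs'(\rn)$ is
$f^*:=\sup_{\psi}\sup_{t>0}|\psi_t*f|$, where $\psi\in\cs(\rn)$ satisfies
$\sum_{|\beta|\le N}\sup_x(1+|x|)^N|\partial^\beta\psi(x)|\le1$.
The spaces $H_X$ and $W\!H_X$ have the quasi-norms $\|f^*\|_X$ and $\|f^*\|_{W\!X}$.
For $X=L^{\pp}$, they are $H^{\pp}$ and $W\!H^{\pp}$.
We also fix $\phi\in\cs(\rn)$ with integral $1$ and let $\phi^*_+(f):=\sup_{t>0}|\phi_t*f|$.

We call $X$ \emph{admissible} if, for some $s\in(0,1]$, $X^{1/s}$ is a ball Banach function
space and $\cm$ is bounded on its associate space. Examples are $L^q(w)$ with $q\in(0,\infty)$
and $w\in A_\infty$ and, by Lemma \ref{diening}, $L^{\pp}$ with $\pp\in\MP$.

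\begin{lem}\label{adm}
Let $X$ be admissible, with $s$ as above.
\begin{enumerate}
\item[\rm(i)] For all large $N$, $\|f^*\|_X\sim\|\phi_+^*(f)\|_X$ and
$\|f^*\|_{W\!X}\sim\|\phi_+^*(f)\|_{W\!X}$.
\item[\rm(ii)] If $L>n/s$ and $\lambda_R\ge0$, then
$\|\sum_{R\in\cd}\lambda_R\omega_R^L\|_X\ls\|\sum_{R\in\cd}\lambda_R\chi_R\|_X$.
\item[\rm(iii)] Suppose that a family of pairs $(F,G)$ of non-negative functions satisfies
$\int Fw\le C\int Gw$ for all $w\in A_\infty$, with $C$ depending only on the $A_\infty$
constant of $w$. Then $\|F\|_{W\!X}\ls\|G\|_{W\!X}$ on this family.
\end{enumerate}
\end{lem}

\begin{proof}
Duality and the Rubio de Francia algorithm on $(X^{1/s})'$ give a set of weights, with
uniformly bounded $A_1$ constants, such that $\|h\|_X\sim\sup_w\|h\|_{L^s(w)}$.
Hence also $\|h\|_{W\!X}\sim\sup_w\|h\|_{L^{s,\infty}(w)}$.
Thus $\cm_r$ is bounded on $X$ and on $W\!X$ for $r<s$, and (i) follows from
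\cite[Theorem 3.1]{shyy} and \cite[Theorem 3.2]{zwyy}.
Since $\omega_R^n\ls\cm\chi_R$, (ii) follows from the weighted Fefferman--Stein inequality
\cite{aj}. By the $A_\infty$ extrapolation theorem of \cite{cmp}, the hypothesis of (iii) implies
$\|F\|_{L^{s,\infty}(w)}\ls\|G\|_{L^{s,\infty}(w)}$ for all $w\in A_\infty$. This gives (iii).
\end{proof}

\subsection{Operators}

\begin{defn}
Let $T$ be a Fourier multiplier with bounded symbol $m$ and convolution kernel $K$.
\begin{enumerate}
\item[(i)] We write $T\in\mathscr C_\gamma$ if, away from the origin, $K$ is a function satisfying
\begin{equation}\label{kernel}
\inf_{\deg P\le d}\|K-P\|_{L^\infty(B(x,r))}\le C\frac{r^\gamma}{|x|^{n+\gamma}}
\qquad\text{for } |x|\ge2r>0,
\end{equation}
where $P$ ranges over polynomials.
\item[(ii)] For $\gamma\in\nn$, we write $T\in\mathscr L_\gamma$ if
$$\|T\|_{\mathscr L_\gamma}:=\|m\|_\infty+\sum_{|\beta|=\gamma}
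\big\||x|^{n+\gamma}\partial^\beta K\big\|_{L^\infty(\rn\setminus\{0\})}<\infty.$$
\end{enumerate}
\end{defn}

The convolutional $\delta$-type operators of \cite{yyyz} form the class $\mathscr C_\delta$ if
$\delta<1$, and the class $\mathscr L_1$ if $\delta=1$. Taylor's formula gives
$\mathscr L_{d+1}\subset\mathscr C_\gamma$ and, for $\gamma\in\nn$,
$\mathscr L_\gamma\subset\mathscr C_\gamma$.

Each $T\in\mathscr C_\gamma$ is of weak type $(1,1)$, by the Calder\'on--Zygmund decomposition
whose bad parts have vanishing moments up to order $d$. By interpolation and duality, it is
bounded on $L^q$ for all $q\in(1,\infty)$.

\begin{defn}
A class $\mathscr T$ of operators on $L^2$ \emph{maps $H_X$ into $W\!H_X$} if, for all
sufficiently large $N$, each $T\in\mathscr T$ satisfies
$$\|(Tf)^*\|_{W\!X}\le C_{(T,N)}\|f^*\|_X\qquad\text{for all }f\in L^2\cap H_X.$$
\end{defn}

If $\pp\in\MP$, then $L^2\cap H^{\pp}$ is dense in $H^{\pp}$ by \cite{cw}, so this estimate
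gives a unique bounded extension.

\subsection{Norms over scales}

For a non-negative sequence $\lambda=\{\lambda_R\}_{R\in\cd}$, a cube $Q\in\cd_i$ and
$u\in[1,\infty]$, let
$$\beta_j(\lambda,Q):=\sum_{R\in\cd_j(Q)}\left(\frac{|R|}{|Q|}\right)^\theta\lambda_R,
\qquad A^u_Q(\lambda):=\big\|\{\beta_j(\lambda,Q)\}_{j\ge i}\big\|_{\ell^u}.$$
We also need the iterated norm
$$B_Q(\lambda):=\sup_{l\ge i}\sum_{S\in\cd_l(Q)}
\left(\frac{|S|}{|Q|}\right)^\theta A_S^\infty(\lambda).$$
Let $\cn$ denote $A^u$ or $B$. Then $\cn_Q$ is a monotone norm on sequences indexed by $\cd(Q)$,
$A_Q^\infty\le\cn_Q\le A_Q^1$, and
\begin{equation}\label{scal}
\cn_Q(\lambda\chi_{\cd(S)})=(|S|/|Q|)^\theta\cn_S(\lambda)\qquad\text{for }S\in\cd(Q).
\end{equation}
For a measurable function $h$ which is finite almost everywhere, put
$$h_R:=\mathop{\rm ess\,inf}_R|h|,\qquad\cn_Q(h):=\cn_Q(\{h_R\}_R),\qquad
\mathfrak M_\gamma h:=\sup_{Q\in\cd}A_Q^2(h)\chi_Q.$$

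\begin{lem}\label{tele}
Let $\lambda_R:=h_R-h_{\widehat R}$, where $\widehat R$ is the parent of $R$. Then
$\sum_R\lambda_R\chi_R\le|h|$ almost everywhere and, for $Q\in\cd$ and $u\in[1,\infty]$,
$$A_Q^u(h)\ls h_Q+A_Q^u(\lambda)\ls\la|h|^{1/\theta}\ra_Q^\theta.$$
\end{lem}

\begin{proof}
The first assertion follows by telescoping. If $Q\in\cd_i$, then $\beta_i(h,Q)=h_Q$ and
$\beta_j(h,Q)=\beta_j(\lambda,Q)+2^{-\gamma}\beta_{j-1}(h,Q)$ for $j>i$.
Young's inequality gives the first estimate. The second follows from the reverse Minkowski
inequality in $L^{1/\theta}$, which yields
$\sum_{R\in\cd(Q)}\lambda_R|R|^\theta\le\|h\chi_Q\|_{L^{1/\theta}}$.
\end{proof}

\section{Boundedness of convolutional Calder\'on--Zygmund operators}\label{s3}

Our first main result puts no regularity assumption on the exponent.

\begin{thm}\label{t1}
Let $\gamma\in(0,\infty)$.
\begin{enumerate}
\item[\rm(i)] Let $\pp\in\cp(\rn)$. Then $\mathscr C_\gamma$ maps $H^{\pp}$ into $W\!H^{\pp}$
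if and only if $\pp\in\MP$ and $\mathfrak M_\gamma$ is bounded from $L^{\pp}$ to $W\!L^{\pp}$.
\item[\rm(ii)] Let $X$ be admissible. Then $\mathscr C_\gamma$ maps $H_X$ into $W\!H_X$ if and
only if $\mathfrak M_\gamma$ is bounded from $X$ to $W\!X$. It is enough to test the single
operator $T_\gamma$ defined in \eqref{test}.
\end{enumerate}
\end{thm}

We say that $X$ satisfies the \emph{condition $(S_u)$} if
$$A_Q^u(h)\|\chi_Q\|_X\le C\|h\chi_Q\|_X\qquad\text{for all }Q\in\cd\text{ and }h\in X.$$
The second main result includes Lipschitz kernels. It uses the decay condition
\begin{equation}\label{decay}
|p(x)-p_\infty|\le C/\log(e+|x|)\qquad\text{for some }p_\infty\text{ and all }x\in\rn.
\end{equation}

\begin{thm}\label{t2}
Let $(\mathscr T,u)$ be either $(\mathscr C_\gamma,2)$ with $\gamma\in(0,\infty)$, or
$(\mathscr L_\gamma,\infty)$ with $\gamma\in\nn$.
\begin{enumerate}
\item[\rm(i)] Let $\pp\in\cp(\rn)$ satisfy \eqref{decay}. Then $\mathscr T$ maps $H^{\pp}$ into
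$W\!H^{\pp}$ if and only if $\pp\in\MP$ and $L^{\pp}$ satisfies $(S_u)$.
\item[\rm(ii)] Let $X=L^q(w)$ with $q\in(0,\infty)$ and $w\in A_\infty$. Then $\mathscr T$ maps
$H_X$ into $W\!H_X$ if and only if $X$ satisfies $(S_u)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
In Theorem \ref{t2}(i), assume that $p_+\le1$. Then $\mathscr T$ maps $H^{\pp}$ into
$W\!H^{\pp}$ if and only if $\pp\in\MP$ and
\begin{equation}\label{dil}
\|\chi_Q\|_{\pp}\le C\left[\frac{\ell(Q)}{\ell(R)}\right]^{n+\gamma}\|\chi_R\|_{\pp}
\qquad\text{for all dyadic }R\subset Q.
\end{equation}
\end{cor}

By \cite[Lemma 2.3]{yyyz}, Corollary \ref{cor} contains \cite[Theorem 7.4]{yyyz}.
By Lemma \ref{tele}, $\mathfrak M_\gamma$ maps $X$ into $W\!X$ whenever $\cm$ is of weak type on
$X^\theta$, which is the scalar case of the hypothesis in \cite{zwyy}. The next result shows
that this hypothesis is not necessary, and that the two classes of kernels differ.

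\begin{thm}\label{t3}
Let $q\in(n/(n+\gamma),\infty)$ and $\epsilon>0$. There is a continuous $\pp\in\MP$, equal to
$q$ outside the unit ball and with values in $[q,q+\epsilon]$, such that:
\begin{enumerate}
\item[\rm(i)] $\cm$ is not bounded from $L^{\theta\pp}$ to $W\!L^{\theta\pp}$;
\item[\rm(ii)] $\mathscr C_\gamma$ maps $H^{\pp}$ into $W\!H^{\pp}$ if and only if $q\le2$;
\item[\rm(iii)] if $\gamma\in\nn$, then $\mathscr L_\gamma$ maps $H^{\pp}$ into $W\!H^{\pp}$,
whatever the value of $q$;
\item[\rm(iv)] if $\gamma<1<q$, then some non-convolutional $\gamma$-type Calder\'on--Zygmund
operator with the vanishing moment condition of order $0$, in the sense of
\cite[Section 7]{yyyz}, does not map $H^{\pp}$ into $W\!H^{\pp}$.
\end{enumerate}
\end{thm}

\section{A weighted estimate}\label{s4}

\begin{prop}\label{CF}
Let either $T\in\mathscr C_\gamma$ and $\cn=A^2$, or $\gamma\in\nn$, $T\in\mathscr L_\gamma$ and
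$\cn=B$. Then, for $w\in A_\infty$ and $f\in L^2$,
$$\int_\rn\phi_+^*(Tf)\,w\ls\int_\rn\sup_{Q\in\cd}\big[\cn_Q(f^*)\chi_Q\big]\,w,$$
where the constant depends on $w$ only through its $A_\infty$ constant.
\end{prop}

The proof uses three known facts and two lemmas.

First, let $f\in L^2$ and let $\mathcal W_k$ be the family of dyadic Whitney cubes of
$\{f^*>2^k\}$. The construction in \cite[Chapter III, Section 2]{stein} gives
\begin{equation}\label{atom}
f=\sum_{k\in\zz}\sum_{R\in\mathcal W_k}2^kb_{k,R}\qquad\text{in }L^2.
\end{equation}
Here $|b_{k,R}|\ls\chi_{cR}$ for a fixed $c\ge1$, and $b_{k,R}$ has vanishing moments up to
order $d$. In this section,
\begin{equation}\label{lam}
\lambda_R:=\sum_{k:\,R\in\mathcal W_k}2^k\le2(f^*)_R.
\end{equation}

Second, fix $\psi\in\cs(\rn)$ such that $\widehat\psi$ is supported in $\{1/2\le|\xi|\le2\}$ and
$\sum_j\widehat\psi(2^{-j}\xi)=1$ for $\xi\ne0$. Let
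$g(F):=(\sum_j|\psi_{2^{-j}}*F|^2)^{1/2}$. The Littlewood--Paley characterization of $H^1(w)$
in \cite{bui} gives
\begin{equation}\label{LP}
\int\phi_+^*(F)\,w\ls\int g(F)\,w\qquad\text{for }F\in L^2,\ w\in A_\infty.
\end{equation}

Third, suppose that $c_Q\ge0$ and $\sum_{Q\in\cd(P)}c_Q|Q|\le C_0|P|$ for all $P\in\cd(P_0)$.
Then Carleson's lemma gives, for $w\in A_\infty$,
\begin{equation}\label{carl}
\sum_{Q\in\cd(P_0)}c_Qw(Q)\ls C_0\int_{P_0}\cm(w\chi_{P_0})\ls C_0w(P_0).
\end{equation}

\begin{lem}\label{pack}
Let $\lambda$ be as in \eqref{lam}, $a_Q:=\cn_Q(\lambda)$ and $w\in A_\infty$. Then
$$\sum_{Q\in\cd}a_Qw(Q)\ls\int_\rn\sup_{Q\in\cd}[a_Q\chi_Q]\,w.$$
\end{lem}

\begin{proof}
By monotone convergence, we may keep only finitely many pairs $(k,R)$ in \eqref{lam}.
Then $a_Q\to0$ as $|Q|\to\infty$. Let $\cs_k$ be the family of maximal cubes $S$ with $a_S>2^k$.
By \eqref{scal} and maximality, $a_S\le2^{n\theta}2^k$ for $S\in\cs_k$.
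Let $\mathcal R_k$ consist of the dyadic cubes contained in no member of $\cs_k$.

If $R\in\mathcal R_k$, then $\lambda_R\le a_R\le2^k$, so only indices not exceeding $k$
contribute to $\lambda_R$. Each Whitney family is disjoint. Hence, for $P\in\cd$,
$$\sum_{R\in\mathcal R_k\cap\cd(P)}\lambda_R|R|\le2^{k+1}|P|.$$
For $Q\in\mathcal R_k$, the triangle inequality and \eqref{scal} give
$$a_Q\le\sum_{R\in\mathcal R_k\cap\cd(Q)}\left(\frac{|R|}{|Q|}\right)^\theta\lambda_R
+\sum_{S\in\cs_k\cap\cd(Q)}\left(\frac{|S|}{|Q|}\right)^\theta a_S.$$
Since $\theta>1$, we have $\sum_{Q\supset R}(|R|/|Q|)^\theta|Q|\ls|R|$. Therefore
$$\sum_{Q\in\mathcal R_k\cap\cd(P)}a_Q|Q|\ls2^k|P|.$$
Applying \eqref{carl} on each cube of $\cs_{k-1}$, we obtain
$$\sum_{Q\in\mathcal R_k\setminus\mathcal R_{k-1}}a_Qw(Q)\ls
2^kw\Big(\Big\{\sup_Qa_Q\chi_Q>2^{k-1}\Big\}\Big).$$
Summing over $k\in\zz$ proves the lemma.
\end{proof}

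The next lemma isolates the difference between the two classes of kernels. Its last assertion
is a form of the Carleson measure estimate of Fefferman and Stein \cite{fs}.

\begin{lem}\label{profile}
Let $T\in\mathscr C_\gamma$ and $K_j:=T\psi_{2^{-j}}$. There are functions $0\le\rho_j\ls1$ such
that $\rho_j(z)\sim\rho_j(z')$ whenever $|z-z'|\ls2^{-j}$ and, for $|\alpha|\le d+1$,
\begin{equation}\label{Kj}
|\partial^\alpha K_j(z)|\ls2^{j(n+|\alpha|)}(1+2^j|z|)^{-n-\gamma}\rho_j(z).
\end{equation}
If $\gamma\in\nn$ and $T\in\mathscr L_\gamma$, then, moreover,
\begin{equation}\label{rhocarl}
\sum_{j\ge l}\int_P\rho_j^2\ls|P|\qquad\text{for all }l\in\zz\text{ and }P\in\cd_l.
\end{equation}
\end{lem}

\begin{proof}
Choose $\eta\in C_c^\infty(B(0,1))$ with $\widehat\eta\ne0$ on $\{|\xi|\le2\}$, and let
$\zeta:=\Delta^{d+1}\eta$. Then $\psi=\zeta*\widetilde\psi$ for some $\widetilde\psi\in\cs(\rn)$.
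With $t:=2^{-j}$ and $\vartheta(z):=(1+|z|)^{-n-1}$, define
$$F_j(z):=t^n(1+|z|/t)^{n+\gamma}|T\zeta_t(z)|,\qquad\rho_j:=F_j*\vartheta_t.$$
We have $F_j\ls1$. For $|z|\ge2t$ this follows from \eqref{kernel}, and for $|z|<2t$ from
Fourier inversion. The stated properties of $\rho_j$ follow, and so does \eqref{Kj},
because $K_j=T\zeta_t*\widetilde\psi_t$.

Now let $T\in\mathscr L_\gamma$. Write $\zeta=\sum_{|\beta|=\gamma}\partial^\beta\zeta^\beta$,
where each $\zeta^\beta\in C_c^\infty(B(0,1))$ has integral zero. The functions
$u_\beta:=|\cdot|^{n+\gamma}\partial^\beta K$ are bounded. For $|z|\ge2t$, we have
$T\zeta_t(z)=t^\gamma\sum_\beta(\partial^\beta K)*\zeta_t^\beta(z)$, and
$|z|/|z-y|=1+O(t/|z|)$ when $|y|<t$. Hence, for all $z$,
$$F_j(z)\ls\sum_{|\beta|=\gamma}|u_\beta*\zeta_t^\beta(z)|+(1+|z|/t)^{-1}.$$
For $z\in P$ and $j\ge l$, we may replace $u_\beta$ by $u_\beta\chi_{3P}$. Also,
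$$\sum_{j\ge l}(1+2^j|z|)^{-2}\ls1+\log_+(2^{-l}/|z|).$$
By Plancherel's theorem, \eqref{rhocarl} therefore holds with $F_j$ in place of $\rho_j$.
Finally, $\rho_j^2\ls F_j^2*\vartheta_t$, and $\chi_P*\vartheta_t\ls\omega_P^{n+1}$ for $j\ge l$.
Summing over the cubes of $\cd_l$ gives \eqref{rhocarl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CF}]
{\bf STEP 1: A pointwise estimate.}
Let $R\in\cd_{j+m}$ with $m\in\zz$, and let $x\notin2cR$. Then
$$|K_j*b_{k,R}(x)|\ls\epsilon_m\,\omega_R(x)^{n+\gamma}\la\rho_j(x-\cdot)\ra_{cR},
\qquad\epsilon_m:=\min\{2^{m\gamma},2^{-m(d+1-\gamma)}\}.$$
For $m\le0$, this is \eqref{Kj} with $\alpha=0$. For $m>0$, use the vanishing moments of
$b_{k,R}$ and \eqref{Kj} with $|\alpha|=d+1$.

By considering the smallest dyadic $Q\supset R$ with $x\in3Q$, we see that
$$\omega_R^{n+\gamma}\ls\sum_{Q\supset R}(|R|/|Q|)^\theta\chi_{3Q}.$$
Define
$$\nu_{Q,j}:=\sum_{R\in\cd_j(Q)}\left(\frac{|R|}{|Q|}\right)^\theta\lambda_R
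\frac{\chi_{cR}}{|cR|},\qquad
G_{Q,m}:=\Big[\sum_j(\rho_j*\nu_{Q,j+m})^2\Big]^{1/2}.$$
The function $\nu_{Q,j}$ is supported in $cQ$ and has integral $\beta_j(\lambda,Q)$.
From \eqref{atom} and Minkowski's inequality,
\begin{equation}\label{point}
g(Tf)\ls\sum_{k}\sum_{R\in\mathcal W_k}2^kg(Tb_{k,R})\chi_{2cR}
+\sum_{m\in\zz}\epsilon_m\sum_{Q\in\cd}G_{Q,m}\chi_{3Q}.
\end{equation}

{\bf STEP 2: An estimate on one cube.} We claim that
\begin{equation}\label{G}
\int_{3Q}G_{Q,m}^2\,w\ls(1+|m|)\,\cn_Q(\lambda)^2\,w(3Q).
\end{equation}
If $\cn=A^2$, this is clear, since $\rho_j\ls1$ gives $G_{Q,m}\ls A_Q^2(\lambda)$.

Let $T\in\mathscr L_\gamma$, $Q\in\cd_i$ and $H_j:=\rho_j*\nu_{Q,j+m}$. Each $H_j$ satisfies
$H_j\ls B_Q(\lambda)$. Fix $l\ge i$ and $P\in\cd_l$. If $j+m\ge l$, then
$$\nu_{Q,j+m}=\sum_{S\in\cd_l(Q)}(|S|/|Q|)^\theta\nu_{S,j+m},$$
and hence
$$\|H_j\|_{L^2(P)}\le\sum_{S\in\cd_l(Q)}\left(\frac{|S|}{|Q|}\right)^\theta
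A_S^\infty(\lambda)\,\|\rho_j\|_{L^2(P-cS)}.$$
Each difference set $P-cS$ is covered by a bounded number of cubes of $\cd_l$. At most $|m|$
indices $j\ge l$ have $j+m<l$. Thus Minkowski's inequality and \eqref{rhocarl} give
$$\sum_{j\ge l}\int_PH_j^2\ls(1+|m|)B_Q(\lambda)^2|P|.$$
The function $H_j$ is comparable to a constant on each cube of $\cd_j$. So we may apply
\eqref{carl}, with $c_P:=\sup_PH_j^2$ for $P\in\cd_j$, on the $3^n$ cubes of $\cd_i$ which form
$3Q$. This controls the terms with $j\ge i$. At most $|m|$ of the functions $H_j$ with $j<i$ are
non-zero, so \eqref{G} follows.

{\bf STEP 3: Summation.}
Both $g$ and $T$ are bounded on $L^q$ for all $q\in(1,\infty)$. H\"older's inequality and the
reverse H\"older inequality for $w$ therefore give $\int_{2cR}g(Tb_{k,R})w\ls w(R)$.
Note also that $\lambda_R\le\cn_R(\lambda)$. By \eqref{LP}, \eqref{point}, \eqref{G}, the
Cauchy--Schwarz inequality and the doubling property of $w$,
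$$\int\phi_+^*(Tf)\,w\ls\sum_{Q\in\cd}\cn_Q(\lambda)w(Q).$$
Lemma \ref{pack} and \eqref{lam} complete the proof.
\end{proof}

\section{Necessity of the condition $\pp\in\MP$}\label{s5}

\begin{prop}\label{nec}
Let $\pp\in\cp(\rn)$ and $\kappa\in\nn$. If $\mathscr L_\kappa$ maps $H^{\pp}$ into $W\!H^{\pp}$,
then $\pp\in\MP$.
\end{prop}

We first make the hypothesis uniform, and then extract from it an estimate for characteristic
functions.

\begin{lem}\label{baire}
Let $X$ be a ball quasi-Banach function space. If $\mathscr L_\kappa$ maps $H_X$ into $W\!H_X$,
then, for each large $N$,
$$\|Tf\|_{W\!X}\ls\|T\|_{\mathscr L_\kappa}\|f^*\|_X
\qquad\text{for all }T\in\mathscr L_\kappa\text{ and }f\in L^2.$$
\end{lem}

\begin{proof}
Let $\Gamma(T):=\sup\{\|Tf\|_{W\!X}:\ f\in L^2,\ \|f^*\|_X\le1\}$. This is finite on the Banach
space $\mathscr L_\kappa$, because $|Tf|\ls(Tf)^*$ almost everywhere. It is homogeneous and
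quasi-subadditive, and it is lower semi-continuous by the Fatou property. By Baire's theorem, it
is bounded on some ball, and hence on the unit ball.
\end{proof}

\begin{lem}\label{ind}
Under the hypothesis of Proposition \ref{nec}, there are $\alpha,\beta>0$ with the following
property. Let $\Omega$ be the union of a finite family $\cf$ of disjoint cubes, let
$\epsilon\in(0,1)$, and let $E\subset\Omega$ satisfy $|E\cap Q|=\epsilon|Q|$ for all $Q\in\cf$.
Then
\begin{equation}\label{two}
\epsilon^\beta\|\chi_\Omega\|_{\pp}\ls\|\chi_E\|_{\pp}\ls\epsilon^\alpha\|\chi_\Omega\|_{\pp}.
\end{equation}
\end{lem}

\begin{proof}
Let $D:=\kappa+2n+n/\up$. Fix an integer $L>D$ and a large $N\ge L+n+1$. In this proof,
$\psi\in C_c^\infty((-\frac12,\frac12)^n)$ is a non-zero real function with $|\psi|\le1$ whose
moments of order less than $L$ vanish. Put $c_0:=\|\psi\|_2^2/2$.

For a cube $R$, let $r_R$ be the power of $2$ in $(\ell(R)/2,\ell(R)]$, and let
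$\psi^R(y):=\psi((x_R-y)/r_R)$. Then $\psi^R$ is supported in $R$ and
$\psi_{r_R}*\psi^R(x_R)=2c_0$.

{\bf STEP 1: An upper bound.} Let $f$ be supported in $\Omega$, with $|f|\ls1$ and with
vanishing moments of order less than $L$ on each $Q\in\cf$. We claim that $f^*(x)\ls\eta^L$,
where $\eta:=\max_{Q\in\cf}\omega_Q(x)$. This is trivial unless $\eta$ is small. In that case,
$\ell(Q)\ls\eta|x-y|$ for $y\in Q\in\cf$, and Taylor's formula gives
$$f^*(x)\ls\sup_{t>0}\sum_{Q\in\cf}\int_Q\left[\frac{\ell(Q)}t\right]^L
\left(1+\frac{|x-y|}t\right)^{-N}\frac{dy}{t^n}\ls\eta^L.$$
Thus, with $\nu(\tau):=\|\chi_{\bigcup_{Q\in\cf}\tau Q}\|_{\pp}$,
\begin{equation}\label{upper}
\|f^*\|_{\pp}^{\up}\ls\sum_{k\ge0}\big[2^{-kL}\nu(2^k)\big]^{\up}.
\end{equation}

{\bf STEP 2: A lower bound.} Let $f\in L^2$ with $|f|\ls1$, and let $\mathcal R$ be a countable
family of cubes with $|\psi_{r_R}*f(x_R)|\ge c_0$. Let $\tau\ge1$ and $J\in\nn$. Let $Y$ be the
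set of points which lie in $\tau R$ for at least $J$ cubes $R\in\mathcal R$ with distinct $r_R$.
We claim that
\begin{equation}\label{lower}
\sqrt J\,\|\chi_Y\|_{\pp}\ls\tau^D\|f^*\|_{\pp}.
\end{equation}
By the Fatou property, we may assume that $\mathcal R$ is finite. Choose $v$ uniformly at random
in $B(0,2\sqrt n\tau)$ and independent random signs $\varepsilon_r$, where $r$ runs over the
values of $r_R$. Let
$$Tf(x):=\sum_r\varepsilon_r\,\psi_r*f(x+rv).$$
The symbol of $T$ is bounded uniformly, and the $r$-th term of its kernel is supported in
$\{|x|\ls\tau r\}$. Hence $\|T\|_{\mathscr L_\kappa}\ls\tau^{n+\kappa}$.

Fix $x\in Y$ and $J$ corresponding scales. Since $|\nabla\psi_r*f|\ls1/r$, each of them
satisfies $|\psi_r*f(x+rv)|\ge c_0/2$ with probability at least $\varpi:=c_1\tau^{-n}$, where
$c_1>0$ is fixed. With probability at least $\varpi/2$, at least $\varpi J/2$ of them do so.
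The Paley--Zygmund inequality in the signs then shows that $|Tf(x)|\gs\sqrt{\varpi J}$ with
probability $\gs\varpi$. By Minkowski's inequality in $L^{\pp/\up}$ and Lemma \ref{baire},
$$\sqrt{\varpi J}\,\varpi^{1/\up}\|\chi_Y\|_{\pp}\ls\tau^{n+\kappa}\|f^*\|_{\pp}.$$
This proves \eqref{lower}.

{\bf STEP 3: Doubling.} Apply \eqref{upper} and \eqref{lower} to $f:=\sum_{Q\in\cf}\psi^Q$,
with $J=1$. The number $V:=\sup_{\tau\ge1}\tau^{-D}\nu(\tau)$ is finite because $\cf$ is finite.
For every $k_0\in\nn$, we get
$$V\ls\nu(2^{k_0})+2^{-k_0(L-D)}V.$$
So $V\ls\nu(2^{k_0})$ for a fixed large $k_0$. Applying this to the cubes $2^{-k_0}Q$ gives
\begin{equation}\label{doub}
\nu(\tau)\ls\tau^D\|\chi_\Omega\|_{\pp}\qquad\text{for }\tau\ge1.
\end{equation}
In particular, every $f$ as in STEP 1 satisfies $\|f^*\|_{\pp}\ls\|\chi_\Omega\|_{\pp}$.

{\bf STEP 4: Small subsets.} Let $\Lambda>2^n$, and let $E\subset\Omega$ satisfy
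$|E\cap Q|\le\Lambda^{-J}|Q|$ for all $Q\in\cf$. For $1\le k\le J$, let $\mathcal G_k$ consist of
the maximal cubes $R$, obtained from members of $\cf$ by repeated bisection, for which
$|E\cap R|>\Lambda^{k-1-J}|R|$. Let $G_k$ be their union and $G_{J+1}:=\emptyset$.
Then $G_1\supset\cdots\supset G_J\supset E$ up to a null set, and
\begin{equation}\label{stop}
|R\cap G_{k+1}|\le2^n\Lambda^{-1}|R|\qquad\text{for }R\in\mathcal G_k.
\end{equation}
Let
$$f_0:=\sum_{k=1}^J\sum_{R\in\mathcal G_k}\psi^R\chi_{R\setminus G_{k+1}}.$$
Then $|f_0|\le1$. If $\Lambda$ is a large constant, \eqref{stop} gives
$|\psi_{r_R}*f_0(x_R)|\ge c_0$ for all $R\in\bigcup_k\mathcal G_k$.

On each $Q\in\cf$, subtract from $f_0$ its orthogonal projection in $L^2(Q)$ onto the polynomials
of degree less than $L$. This leaves the numbers $\psi_{r_R}*f_0(x_R)$ unchanged, and the
resulting function is as in STEP 1. By \eqref{lower} and STEP 3,
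$\sqrt J\|\chi_E\|_{\pp}\ls\|\chi_\Omega\|_{\pp}$. Thus there is $\epsilon_0\in(0,1)$ such that,
for $E\subset\Omega$,
\begin{equation}\label{half}
|E\cap Q|\le\epsilon_0|Q|\ \text{ for all }Q\in\cf\quad\Longrightarrow\quad
\|\chi_E\|_{\pp}^{\up}\le\tfrac12\|\chi_\Omega\|_{\pp}^{\up}.
\end{equation}
By the Fatou property, \eqref{doub} and \eqref{half} also hold for countable disjoint families.

{\bf STEP 5: Iteration.} Repeat the stopping time construction with $\Lambda:=2^n/\epsilon_0$.
By \eqref{stop} and \eqref{half},
$\|\chi_{G_{k+1}}\|_{\pp}^{\up}\le\frac12\|\chi_{G_k}\|_{\pp}^{\up}$.
This gives the second inequality in \eqref{two}.

For the first, given $E\subset\Omega$, take the maximal bisection subcubes in which $E$ has
density greater than $1-\epsilon_0$. Their union $G$ contains $E$ up to a null set. By
\eqref{half}, applied to $G\setminus E$, we have $\|\chi_G\|_{\pp}\ls\|\chi_E\|_{\pp}$.
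Replace each of these cubes which is not in $\cf$ by its parent, and call the new union $E'$.
By \eqref{doub}, $\|\chi_{E'}\|_{\pp}\ls\|\chi_E\|_{\pp}$. By maximality, each $Q\in\cf$
satisfies either $Q\subset E'$ or $|E\cap Q|\le(1-\epsilon_0)|E'\cap Q|$.
After $O(\log(2/\epsilon))$ such steps we reach $\Omega$. This proves the lemma.
\end{proof}

It remains to pass from characteristic functions to arbitrary functions. We adapt the method of
summable errors of Diening \cite{d} and Lerner \cite{l17,l26}. Their hypotheses allow a different
coefficient on each cube, whereas \eqref{two} does not.

\begin{proof}[Proof of Proposition \ref{nec}]
Write $w_t:=t^{\pp}$. Let $C_0$ be large, $\alpha':=\alpha p_-/2$ and $\beta':=(\beta+1)p_+$.
Call a cube $Q$ \emph{$t$-regular} if, for all $k\in\nn$ and $E\subset Q$ with $|E|=2^{-k}|Q|$,
\begin{equation}\label{reg}
C_0^{-1}2^{-k\beta'}w_t(Q)\le w_t(E)\le C_02^{-k\alpha'}w_t(Q).
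\end{equation}

{\bf STEP 1: Irregular cubes have small mass.} Consider a finite disjoint family of cubes which
are not $t$-regular and have total $w_t$-mass at most $2$.

Let $\Omega_k^+$ be the union of those which violate the upper bound in \eqref{reg} for a given
$k$. Choose one violating set in each, and let $E$ be the union of these sets. By \eqref{two},
$$C_02^{-k\alpha'}w_t(\Omega_k^+)\le w_t(E)\ls\|t\chi_E\|_{\pp}^{p_-}\ls2^{-2k\alpha'}.$$
With the analogous notation for the lower bound,
$$w_t(\Omega_k^-)^{1/p_-}\ls\|t\chi_{\Omega_k^-}\|_{\pp}\ls2^{k\beta}w_t(E)^{1/p_+}
\ls C_0^{-1/p_+}2^{-k}.$$
Summing over $k$, we see that the total mass is less than $1$ once $C_0$ is large.
We draw two conclusions.
\begin{enumerate}
\item[(a)] Every cube $Q$ is $t_Q$-regular.
\item[(b)] Any disjoint family of cubes which are not $t$-regular and satisfy $w_t(Q)\le1$ has
total $w_t$-mass at most $1$. Otherwise, a finite subfamily would have mass in $(1,2]$.
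\end{enumerate}

{\bf STEP 2: An inequality of Jensen type.} Condition \eqref{reg} gives power bounds for the
rearrangements of $w_t$ and $1/w_t$ on $Q$. Hence there is a fixed $\eta\in(0,1)$ such that
$$\la w_t^{1+\eta}\ra_Q^{1/(1+\eta)}\ls\la w_t\ra_Q\ls\la w_t^{-2\eta}\ra_Q^{-1/(2\eta)}$$
on $t$-regular cubes. Call $y>0$ \emph{good for $Q$} if $y=t^\sigma$ for some
$\sigma\in[0,1+\eta]$ and some $t$ for which $Q$ is $t$-regular. For such $y$, H\"older's
inequality gives $\la w_y\ra_Q\ls\la w_y^{-\eta}\ra_Q^{-1/\eta}$.

Let $r:=\eta/(1+\eta)$ and $s:=r\up$. Suppose that $h\ge0$, that $y$ is good for $Q$, and that
$y^s\le\la h^s\ra_Q$. Since $z^s\le\frac12+Cz^{rp(x)}$ for $z\ge0$,
$$1\ls\la h^{r\pp}w_y^{-r}\ra_Q\le\la h^{\pp}\ra_Q^r\la w_y^{-\eta}\ra_Q^{1-r}.$$
Therefore, for a constant $C_1$,
\begin{equation}\label{jensen}
w_y(Q)\le C_1\int_Qh^{p(x)}\,dx.
\end{equation}

{\bf STEP 3: Averaging operators.} Let $\int h^{p(x)}\,dx<1/C_1$, let $\cf$ be a disjoint family
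of cubes, and put $y_Q:=\la h^s\ra_Q^{1/s}$. By (a) and \eqref{jensen}, $y_Q<t_Q$.
The cubes for which $y_Q$ is good contribute at most $1$ to $\sum_{Q\in\cf}w_{y_Q}(Q)$.

Suppose that $y_Q>0$ is not good for $Q$. By (a), $y_Q<1$. Let $k\in\nn$ be the least integer
with $2^{-k(1+\eta)}\le y_Q$, and let $t:=2^{-k}$. Then $Q$ is not $t$-regular, and $t<t_Q$ by
(a). Since $y_Q\le4t^{1+\eta}$,
$$w_{y_Q}(Q)\ls2^{-k\eta p_-}w_t(Q).$$
By (b), the cubes with a given $k$ contribute $O(2^{-k\eta p_-})$.
Thus $\sum_{Q\in\cf}w_{y_Q}(Q)\ls1$. This means that the averaging operators are uniformly
bounded on $L^{\pp/s}$, and Lemma \ref{diening} gives $\pp\in\MP$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s6}

\subsection{A test operator}

Choose a non-negative $\varphi\in\cs(\rn)$ with $\varphi\ge1$ on $B(0,\sqrt n)$ and with
$\widehat\varphi$ supported in $B(0,1/10)$. Let $e_j(x):=e^{2\pi\sqrt{-1}\,2^jx_1}$, and let
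$\Theta_j$ be the ball with center $(2^j,0,\dots,0)$ and radius $2^j/10$. The balls $2\Theta_j$
are disjoint. Let $T_\gamma$ be convolution with
\begin{equation}\label{test}
\sum_{i\le j}K_{i,j},\qquad K_{i,j}:=2^{(i-j)\gamma}e_j\varphi_{2^{-i}}.
\end{equation}
Its symbol is bounded, because $|\widehat{K_{i,j}}|\ls2^{(i-j)\gamma}\chi_{\Theta_j}$.
The series converges locally uniformly away from the origin. For $|x|\ge2r$, Taylor's formula
gives
\begin{equation}\label{term}
\inf_{\deg P\le d}\|K_{i,j}-P\|_{L^\infty(B(x,r))}\ls
\frac{2^{i(n+\gamma)}}{(1+2^i|x|)^{n+\gamma+1}}\,2^{-j\gamma}\min\{1,(2^jr)^{d+1}\}.
\end{equation}
The sum of the right-hand side over $i,j\in\zz$ is $O(r^\gamma|x|^{-n-\gamma})$. Thus
$T_\gamma\in\mathscr C_\gamma$.

Let $X$ be admissible, let $\lambda\ge0$ be finitely supported, and let $\varepsilon_j=\pm1$.
Define
\begin{equation}\label{packet}
F_j:=\sum_{R\in\cd_j}\lambda_R\varphi(2^j(\cdot-x_R)),\qquad
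f_\varepsilon:=\sum_j\varepsilon_je_jF_j.
\end{equation}
All moments of $e_0\varphi$ vanish, so $\phi_+^*(e_0\varphi)$ decays faster than any power.
By Lemma \ref{adm}(i) and (ii),
\begin{equation}\label{fnorm}
\|f_\varepsilon^*\|_X\ls\Big\|\sum_R\lambda_R\chi_R\Big\|_X.
\end{equation}
Moreover, $F_j\ge\sum_{R\in\cd_j}\lambda_R\chi_R$. Hence, for $Q\in\cd_i$ and $j\ge i$,
\begin{equation}\label{flow}
2^{(i-j)\gamma}\varphi_{2^{-i}}*F_j\ge\beta_j(\lambda,Q)\qquad\text{on }Q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{nec} with $\kappa=d+1$, it is enough to prove (ii). The sufficiency follows
from Proposition \ref{CF} and Lemma \ref{adm}(i) and (iii).

Conversely, assume that $T_\gamma$ maps $H_X$ into $W\!H_X$. The Fourier transform of $e_jF_j$ is
supported in $\Theta_j$, so
$$T_\gamma f_\varepsilon=\sum_j\varepsilon_je_jG_j,\qquad
G_j:=\sum_{i\le j}2^{(i-j)\gamma}\varphi_{2^{-i}}*F_j.$$
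By \eqref{flow}, $(\sum_jG_j^2)^{1/2}\ge U:=\sup_QA_Q^2(\lambda)\chi_Q$.
Choosing the signs at random, the Paley--Zygmund inequality gives, for $\alpha>0$,
$$\chi_{\{U>\alpha\}}\ls\mathbb E\,\chi_{\{|T_\gamma f_\varepsilon|>\alpha/2\}}.$$
The triangle inequality in $X^{1/s}$ and \eqref{fnorm} now yield
$\|U\|_{W\!X}\ls\|\sum_R\lambda_R\chi_R\|_X$. By the Fatou property, this holds for all
non-negative $\lambda$.

For $h\in X$, take $\lambda$ as in Lemma \ref{tele}. Then $\mathfrak M_\gamma h\ls|h|+U$, and so
$\|\mathfrak M_\gamma h\|_{W\!X}\ls\|h\|_X$.
\end{proof}

\subsection{Reduction to single cubes}

The next lemma is an analogue, for our norms, of Kopaliani's theorem \cite{k} on $\cm$.

\begin{lem}\label{loc}
Let $X=L^q(w)$, or let $X=L^{\pp}$ with $\pp\in\MP$ satisfying \eqref{decay}. Let $\cn$ be $A^u$
or $B$. If
\begin{equation}\label{single}
\cn_Q(h)\|\chi_Q\|_X\ls\|h\chi_Q\|_X\qquad\text{for all }Q\in\cd\text{ and }h\in X,
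\end{equation}
then, uniformly over disjoint families $\cf\subset\cd$,
\begin{equation}\label{multi}
\Big\|\sum_{Q\in\cf}\cn_Q(h)\chi_Q\Big\|_X\ls\|h\|_X.
\end{equation}
Consequently, $\|\sup_Q\cn_Q(h)\chi_Q\|_{W\!X}\ls\|h\|_X$.
\end{lem}

\begin{proof}
The last assertion follows from \eqref{multi}, applied to the maximal members of finite families
of cubes with $\cn_Q(h)>\alpha$, and the Fatou property. For $L^q(w)$, \eqref{multi} follows by
adding $q$-th powers. So let $X=L^{\pp}$.

We first show that $p_-\ge1/\theta$. Taking $h=\chi_R$ in \eqref{single} gives \eqref{dil}.
Suppose that $E:=\{p<p_1\}$ has positive measure for some $p_1<1/\theta$. Let dyadic cubes $R$
shrink to a density point of $E$. Since $\pp\in\MP$, we have
$\|\chi_R\|_{\pp}\ls\|\chi_{R\cap E}\|_{\pp}\le|R|^{1/p_1}$, which contradicts \eqref{dil}.

Let $G(x):=(e+|x|)^{-n-1}$. By \eqref{decay},
\begin{equation}\label{err}
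t^{p(x)}+G(x)\sim t^{p_\infty}+G(x)\qquad\text{for }t\in[0,1].
\end{equation}
Let $h\ge0$ with $\|h\|_{\pp}\le1$, let $Q\in\cd$, and put $t:=\cn_Q(h)/C_0$. If $C_0$ is large,
then $t\le t_Q$ by \eqref{single}. It suffices to prove that, for a fixed large $C_0$,
\begin{equation}\label{mod}
\int_Qt^{p(x)}\,dx\ls\int_Q\big(h^{p(x)}+G\big)\,dx.
\end{equation}

Suppose that $0<t\le1$. For large $C_0$, Lemma \ref{tele} gives
$$1\le\la(h/t)^{1/\theta}\chi_{\{h>t\}}\ra_Q.$$
The function $t^{p_\infty}(h/t)^{1/\theta}$ is at most $h^{p_\infty}$ where $t<h\le1$, and at most
$h^{\pp}$ where $h>1$. Together with \eqref{err}, this proves \eqref{mod}.

Suppose that $t>1$. Then $t=t_Q^\sigma$ with $\sigma\in(0,1]$, and H\"older's inequality gives
$\int_Qt^{p(x)}\,dx\le|Q|^{1-\sigma}$. So it is enough to rule out
$\int_Qh^{p(x)}\,dx\le|Q|^{1-\sigma}$. Assume this inequality and put
$$h^{(0)}:=|Q|^{\sigma/\pp}h\chi_Q,\qquad h^{(1)}:=|Q|^{-(1-\sigma)/\pp}h\chi_Q.$$
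Then $h=[h^{(0)}]^{1-\sigma}[h^{(1)}]^\sigma$ on $Q$, $\la[h^{(0)}]^{\pp}\ra_Q\le1$ and
$\|h^{(1)}\|_{\pp}\le1$.

Fix $r<1/\theta$ such that $\cm_r$ is bounded on $L^{\pp}$. By Lemma \ref{tele} and the
boundedness of $\cm_r$ on $L^{1/\theta}$, we have $\cn_Q(\cm_rh^{(0)})\ls1$.
By \eqref{single}, $\cn_Q(\cm_rh^{(1)})\ls t_Q$. For $R\in\cd(Q)$, H\"older's inequality gives
$$h_R\le\la h^r\ra_R^{1/r}\le[(\cm_rh^{(0)})_R]^{1-\sigma}[(\cm_rh^{(1)})_R]^\sigma.$$
Since $\cn_Q$ is a monotone norm,
$$C_0t=\cn_Q(h)\le\cn_Q(\cm_rh^{(0)})^{1-\sigma}\cn_Q(\cm_rh^{(1)})^\sigma\ls t_Q^\sigma=t.$$
This is false for large $C_0$, which proves \eqref{mod} and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{nec}, we may assume in (i) that $\pp\in\MP$. Thus, in both parts, $X$ is
admissible and Lemma \ref{loc} applies. For $\mathscr C_\gamma$, the result follows from that
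lemma and Theorem \ref{t1}.

Let $\gamma\in\nn$, and suppose that $\mathscr L_\gamma$ maps $H_X$ into $W\!H_X$. For
$|\beta|=\gamma$ and $i\le j$,
$$|\partial^\beta K_{i,j}(x)|\ls2^{i(n+\gamma)}(1+2^i|x|)^{-n-\gamma}\le|x|^{-n-\gamma}.$$
So the convolutions with the individual $K_{i,j}$ form a bounded subset of $\mathscr L_\gamma$.
Given $Q\in\cd_i$, let $\lambda_R:=h_R$ for $R\in\cd_j(Q)$ and $\lambda_R:=0$ otherwise.
By \eqref{flow}, $|K_{i,j}*(e_jF_j)|\ge\beta_j(h,Q)$ on $Q$. Lemma \ref{baire} and \eqref{fnorm}
give $\beta_j(h,Q)\|\chi_Q\|_X\ls\|h\chi_Q\|_X$, which is $(S_\infty)$.

Conversely, assume $(S_\infty)$. For $Q\in\cd_i$ and $l\ge i$, put
$H_l:=\sum_{S\in\cd_l(Q)}A_S^\infty(h)\chi_S$. By $(S_\infty)$ and \eqref{multi},
$$B_Q(h)\|\chi_Q\|_X\le\sup_{l\ge i}A_Q^\infty(H_l)\|\chi_Q\|_X
\ls\sup_{l\ge i}\|H_l\|_X\ls\|h\chi_Q\|_X.$$
Thus Lemma \ref{loc} also applies with $\cn=B$. Proposition \ref{CF} and Lemma \ref{adm} now show
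that $\mathscr L_\gamma$ maps $H_X$ into $W\!H_X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each $(S_u)$ implies \eqref{dil}. Conversely, let $\lambda$ be as in Lemma \ref{tele}.
Since $p_+\le1$, the reverse Minkowski inequality holds in $L^{\pp}$. So \eqref{dil} gives
$$A_Q^1(\lambda)\|\chi_Q\|_{\pp}\ls\sum_{R\in\cd(Q)}\lambda_R\|\chi_R\|_{\pp}
\le\|h\chi_Q\|_{\pp}.$$
By Lemma \ref{tele}, $(S_u)$ holds for every $u$.
\end{proof}

\section{Examples}\label{s7}

We construct exponents which imitate the critical power weight $|x|^a$ on longer and longer ranges
of scales. For an earlier exponent for which the boundedness of $\cm$ on $L^{\alpha\pp}$ is not
decided by $\alpha p_-$, see Lerner \cite{l10}. Fix $q>1/\theta$ and put
$$a:=(n+\gamma)q-n>0,\qquad\mu_Q(x):=\min\{1,|x|/\ell(Q)\}^a.$$

\begin{lem}\label{power}
If $u\ge\max\{1,q\}$, then $A_Q^u(h)\ls\la|h|^q\mu_Q\ra_Q^{1/q}$ for all $Q\in\cd$.
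\end{lem}

\begin{proof}
By dilation, assume that $\ell(Q)=1$. Since $\la\mu_Q\ra_Q\sim1$, it suffices to estimate
$A_Q^u(\lambda)$, with $\lambda$ as in Lemma \ref{tele}. For $R\in\cd_j(Q)$, we have
$\mu_Q(R)\gs|R|\min\{1,|x_R|\}^a$, and hence
$$c_R:=|R|^\theta\mu_Q(R)^{-1/q}\ls\big(2^j\min\{1,|x_R|\}\big)^{-a/q}\ls1.$$
If $q\le1$, the reverse Minkowski inequality gives
$$A_Q^1(\lambda)\ls\sum_{R\in\cd(Q)}\lambda_R\mu_Q(R)^{1/q}\le\|h\chi_Q\|_{L^q(\mu_Q)}.$$
If $q>1$, then $\sum_{R\in\cd_j(Q)}c_R^{q/(q-1)}\ls1$, because $a/(q-1)>n$. By H\"older's
inequality,
$$\sum_j\beta_j(\lambda,Q)^q\ls\sum_{R\in\cd(Q)}\lambda_R^q\mu_Q(R)\le\int_Q|h|^q\mu_Q.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume that $n\epsilon\le aq$. For $k\in\nn$ and integers $m_k\ge k^2$, let
$t_k:=2^{nm_k/q}$ and
$$v_k(\sigma):=\big[\min\{ak+a\sigma,\,ak-n\sigma/2\}\big]_+,\qquad
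\pi_k(x):=\frac{v_k(m_k+\log_2|x|)}{\log_2t_k}.$$
Then $0\le\pi_k\ls k/m_k$. Let $m_k$ increase so fast that $\pi_k\le\epsilon$ and the supports of
the $\pi_k$ are disjoint annuli in the unit ball. The exponent $\pp:=q+\sum_k\pi_k$ is continuous.

{\bf STEP 1.} We show that, for every cube $Q$,
\begin{equation}\label{wt}
t_Q^{p(x)}\gs\mu_Q(x)/|Q|\qquad\text{on }Q.
\end{equation}
Write $\ell:=\ell(Q)$. If $\ell\ge1$, then $t_Q\ge|Q|^{-1/q}$, and \eqref{wt} follows from
$n\epsilon\le aq$.

Let $\ell<1$, so that $1<t_Q\le\ell^{-n/q}$. Put $I:=\{k:\ 2^{-m_k-k}\le\ell\}$.
For $k\in I$, we have $t_Q\le2^{nk/q}t_k$, and hence
$t_Q^{\pi_k}\sim\min\{t_Q,t_k\}^{\pi_k}$. The Lipschitz constant of $\pi_k$ is
$O(2^{m_k+k}/m_k)$ and the supports are disjoint. So the oscillation of
$\sum_{k\notin I}\pi_k\log t_Q$ on $Q$ is at most
$$C\max_{k\notin I}\ \ell\log(e/\ell)\,2^{m_k+k}/m_k\ls1.$$
Thus, on $Q$, $t_Q^{\pp}$ is comparable to a constant multiple of
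$W:=\prod_{k\in I}\min\{t_Q,t_k\}^{\pi_k}$.

The function $W$ is radial. As functions of $|x|$, $|x|^{-a}W$ is non-increasing and
$|x|^{n/2}W$ is non-decreasing. If ${\rm dist}(0,Q)\ge\ell$, then $W$ is comparable to a constant
on $Q$. Otherwise, let $W_0$ be its value on the sphere $|x|=(1+\sqrt n)\ell$. Then
$\la W\ra_Q\ls W_0$, and $W\gs\mu_QW_0$ on $Q$. In both cases, $W\gs\mu_Q\la W\ra_Q$ on $Q$, which
is \eqref{wt}.

{\bf STEP 2.} Let $\|h\chi_Q\|_{\pp}\le1$. Since $\pp\ge q$, \eqref{wt} gives
$$\la(|h|/t_Q)^q\mu_Q\ra_Q\ls\int_Q\big(t_Q^{p(x)}+|h|^{p(x)}\big)\,dx\le2.$$
By Lemma \ref{power}, $(S_u)$ holds for $u\ge\max\{1,q\}$.

For small $s$, we also have $\la\mu_Q^{-s/(q-s)}\ra_Q\ls1$. H\"older's inequality then gives
$\la|h|^s\ra_Q^{1/s}\ls t_Q$. So the averages over single cubes are uniformly bounded on
$L^{\pp/s}$. For an exponent which is constant outside a ball, this implies that $\cm$ is bounded
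on $L^{\pp/s}$; see \cite{k} or \cite[Theorem 4.52]{cf}. Thus $\pp\in\MP$.

{\bf STEP 3.} For large $k$, let $Q:=[0,2^{-m_k})^n$, $\tau:=2^{-ak/q}t_k$ and
$$Z:=\{2^{-k}\le2^{m_k}|x|\le1\},\qquad h:=\tau(2^{m_k}|x|)^{-n-\gamma}\chi_Z.$$
If $x\in Z$ and $|\log(t/t_k)|\ls k$, then $t^{p(x)}\sim t^q2^{ak}(2^{m_k}|x|)^a$. Therefore
$$\int_Z(k^{-1/q}h)^{p(x)}\,dx\sim\frac1k\int_Z\frac{dx}{|x|^n}\sim1,\qquad
\int_{Q\cap Z}\tau^{p(x)}\,dx\sim1.$$
So $\|h\|_{\pp}\sim k^{1/q}$ and $\|\chi_Q\|_{\pp}\gs1/\tau$.

There are $k-O(1)$ values of $j$ with $[2^{-j},2^{1-j})^n\subset Q\cap Z$, and each of them has
$\beta_j(h,Q)\gs\tau$. Hence $A_Q^u(h)\gs\tau k^{1/u}$, and $(S_u)$ fails if $u<q$.
Theorem \ref{t2} now gives (ii) and (iii). Also,
$\la h^{1/\theta}\ra_Q^\theta\gs\tau k^\theta$ and $\theta>1/q$, which gives (i).

{\bf STEP 4.} Let $\gamma<1<q$. We use a frequency-shifting operator, in the spirit of
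Ching \cite{ching}:
$$\widetilde Tf:=\sum_{i\le j}2^{(i-j)\gamma}e_i\,[\varphi_{2^{-i}}*(\overline{e_j}f)].$$
The term $(i,j)$ depends only on $\widehat f$ on $\Theta_j$, and its Fourier transform is
supported in $\Theta_i$. By Plancherel's theorem, the terms with $j-i=m$ sum to an operator of
norm $O(2^{-m\gamma})$ on $L^2$. So $\widetilde T$ is bounded on $L^2$.

Its kernel is $\sum_{i\le j}e_i(x)\overline{e_j(x)}K_{i,j}(x-y)$. By \eqref{term}, this satisfies
the $\gamma$-type condition in $y$. If $b\in L^2$ has compact support and integral zero, then
$\widetilde Tb\in L^1$. The Fourier transform of $\widetilde Tb$ is continuous and vanishes on
$\{\xi_1<0\}$, so $\int\widetilde Tb=0$.

Choose $\Phi\in\cs(\rn)$ with $\widehat\Phi=1$ on $\Theta_0$ and $\widehat\Phi$ supported in
$2\Theta_0$. Let $f$ be as in \eqref{packet}, with all signs positive. On $Q\in\cd_i$,
\eqref{flow} gives
$$(\widetilde Tf)^*\gs|\Phi_{2^{-i}}*\widetilde Tf|
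=\sum_{j\ge i}2^{(i-j)\gamma}\varphi_{2^{-i}}*F_j\ge A_Q^1(\lambda).$$
If $\widetilde T$ mapped $H^{\pp}$ into $W\!H^{\pp}$, then \eqref{fnorm} and Lemma \ref{tele} would
give $(S_1)$. This contradicts STEP 3 and proves (iv).
\end{proof}

\begin{rem}
For $\gamma\in\nn$, translation invariance matters even for the constant exponent
$p=n/(n+\gamma)$. Let $b\in C_c^\infty(\rn)$ be real, with $\|b\|_2=1$ and vanishing moments up to
order $\gamma$, so that $b\in H^p$. Let $F$ be smooth, equal to $x_1^\gamma|x|^{-n-2\gamma}$ for
$|x|\ge1$, and with vanishing moments up to order $\gamma-1$. Put $Tf:=F\int fb$.

Every derivative of the kernel $F(x)b(y)$ is $O((1+|x-y|)^{-n-\gamma})$, so $T$ satisfies the
hypotheses of \cite[Theorem 7.6]{yyyz}. Let $\eta\in C_c^\infty(\rn)$ be non-negative and equal to
$1$ on the unit ball. If $Tb=F$ were in $W\!H^p$, then, for large $r$,
$$\log r\ls\left|\int x_1^\gamma\eta(x/r)F(x)\,dx\right|\ls r^{n+\gamma}\inf_{B(0,r)}F^*\ls1,$$
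which is absurd. Thus the critical case of that non-convolutional theorem needs an extra
hypothesis when $\gamma\in\nn$. In its proof, the integral which estimates the term ${\rm A}_2$
is then logarithmic.
\end{rem}

\end{document}
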